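\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\n}{\mathcal N}
\newcommand{\h}{\mathcal H}
\newcommand{\Aut}{\operatorname{Aut}_g}

\begin{document}

\title{A short proof of quasisymmetric rigidity\\ for non-rigid Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xie's theorem that, with three families of exceptions, the quasisymmetric maps of a non-rigid Carnot group are biLipschitz, quantitatively. The main step bounds the Lipschitz constant of such a map by its growth rate at infinity.
\end{abstract}

{\small {\bf Mathematics Subject Classification (2020).} 22E25, 30L10, 53C17.}

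\section{Introduction}

Xie \cite{X1} proved that most non-rigid Carnot groups have no quasisymmetric self-maps other than the biLipschitz ones. We give a short proof of his theorem. Beyond elementary facts about Carnot groups, it uses only Pansu's differentiability theory and the Ottazzi--Warhurst criterion for non-rigidity, on which the earlier proofs also rely.

Let $N$ be a Carnot group with a Carnot metric $d$. One calls $N$ \emph{non-rigid} when the $C^2$ contact maps between its domains form an infinite dimensional space. A bijection $F:N\to N$ is a \emph{$(K,C)$-quasi-similarity}, where $K\ge1$ and $C>0$, when
\[
 K^{-1}C\,d(x,y)\le d(F(x),F(y))\le KC\,d(x,y)\qquad (x,y\in N).
\]
The group $N$ is \emph{quasisymmetrically rigid} when for each $\eta$ there is a $K$ such that any $\eta$-quasisymmetric map $N\to N$ is a $(K,C)$-quasi-similarity for some $C$.

The non-abelian exceptions in the theorem are built from Heisenberg algebras. For $\K=\R$ or $\C$ and $m\ge1$, let $\h^m_\K=\K^{2m}\oplus\K$ have the bracket $[(v,z),(v',z')]=(0,\omega(v,v'))$, where $\omega$ is the standard $\K$-bilinear symplectic form. Let $\tilde\n=\tilde\h_1\oplus\cdots\oplus\tilde\h_n$ be a sum of $n\ge1$ copies of $\h^m_\K$, regarded as a real Carnot algebra. Its second layer is $\tilde V_2=\tilde L_1\oplus\cdots\oplus\tilde L_n$, where $\tilde L_j=\K$ is the center of $\tilde\h_j$. For a real subspace $V\subset\tilde V_2$ and a group $G_2$ of real linear automorphisms of $\tilde V_2$, consider the conditions:
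\begin{itemize}
\item[(a)] $V\cap\tilde L_j=0$ for each $j$;
\item[(b)] $G_2$ preserves $V$ and permutes $\tilde L_1,\dots,\tilde L_n$ transitively;
\item[(c)] $(V+\tilde L_i)\cap(V+\tilde L_j)=V$ whenever $i\ne j$;
\item[(d)] on each $\tilde L_j$, each element of $G_2$ is complex linear or conjugate linear.
\end{itemize}
The quotient $\tilde\n/V$ is a \emph{Heisenberg product algebra} if $\K=\R$ and (a), (b), (c) hold for some $G_2$. It is a \emph{complex Heisenberg product algebra} if $\K=\C$ and (a), (b), (d) hold for some $G_2$. The corresponding groups are named in the same way.

We can now state the theorem.

\begin{Th}[\cite{X1}, Theorem 1.1]\label{main}
A non-rigid Carnot group is quasisymmetrically rigid unless it is a Euclidean group, a Heisenberg product group or a complex Heisenberg product group.
\end{Th}

Our proof gives the constant
\begin{equation}\label{kappa}
 K=\kappa^3,\qquad \kappa=\max\{1,\ \eta(1),\ 1/\eta^{-1}(1)\},
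\end{equation}
for every group covered by the theorem and every Carnot metric on it.

The proof in \cite{X1} is a case analysis that combines Baker--Campbell--Hausdorff estimates with the rigidity theorems of \cite{X2} and \cite{X3}. The simplest earlier proof known to us has two steps. First, a non-rigid group outside the three families has reducible first layer (\cite{X1}, Section 4; see also \cite{KMX}, Section 4). Second, by a theorem of Le Donne and Xie \cite{LX}, every Carnot group with reducible first layer is quasisymmetrically rigid.\footnote{This statement also appears in the earlier preprint \cite{X4}, with an infinitesimal argument. We could not verify Lemma 3.2 there: a Pansu remainder is taken to be $o(s)$ for an increment whose size can be of order $\sqrt s$.} Kleiner, M\"uller and Xie \cite{KMX} later showed, by much longer arguments based on the Pansu pullback of forms, that only the Euclidean and real Heisenberg groups need to be excluded. We do not reprove that extension.

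We keep the two steps and prove both. The main simplification is in the second, where the map $F$ permutes the left cosets of a subgroup. Le Donne and Xie check that distinct cosets are a positive distance apart and, by a Baker--Campbell--Hausdorff computation, that non-parallel cosets diverge. They then prove five lemmas. The first says that $F$ preserves parallelism. The others estimate $F$ for distant points of one coset, for all points of one coset, uniformly over the cosets, and finally for arbitrary points. We replace this sequence by the single inequality
\[
 d(F(x),F(x'))\le\kappa^3\lambda(F)\,d(x,x'),\qquad
 \lambda(F)=\liminf_{w\to\infty}\frac{d(F(x),F(w))}{d(x,w)},
\]
which is applied to $F$ and to $F^{-1}$. Since $\lambda(F)$ does not depend on $x$, no comparison between cosets or between scales is needed. Since $\lambda(F)$ ignores bounded sets, it suffices to control the far end of one ray, and we never need to know that $F$ preserves parallelism.

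Several ingredients are borrowed. The preservation of cosets is from \cite{X3}. The parallel cosets supplied by the normalizer, and their use to measure the steps of a chain, are from \cite{LX}, where the chain argument is adapted from \cite{PW}. Our algebraic step condenses that of \cite{X1}, and the idea of sorting rank one elements by the image of their adjoint maps is taken from there. We shorten it by working with a single orbit in the complexification, which treats the real and complex families together.

Section \ref{prelim} fixes notation and states the two theorems that we quote. Section \ref{algebra} contains the algebraic step. In Section \ref{rigidity} we prove the inequality above and deduce Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Carnot groups and Carnot algebras}\label{basics}

A \emph{Carnot algebra} is a finite dimensional real Lie algebra with a decomposition $\n=V_1\oplus V_2\oplus\cdots$ in which $[V_1,V_i]=V_{i+1}$ for all $i$. Let $\Aut(\n)$ be the group of its \emph{graded} automorphisms, those preserving every $V_i$. The first layer $V_1$ is \emph{reducible} if $\Aut(\n)$ preserves some subspace $0\ne W\subsetneq V_1$, and \emph{irreducible} otherwise.

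The \emph{Carnot group} $N$ is the simply connected Lie group with Lie algebra $\n$; its identity is denoted by $e$. An inner product on $V_1$ determines the \emph{Carnot metric} $d$, the infimal length of connecting curves tangent to the left translates of $V_1$. This metric is left invariant and induces the manifold topology. Its closed balls are compact, so the distance from a point to a nonempty closed set is attained. The dilation $\delta_t$, which is the automorphism acting by $t^i$ on $V_i$, multiplies distances by $t$. The projection $N\to N/[N,N]=V_1$ is $1$-Lipschitz, and therefore
\begin{equation}\label{line}
 d(y\exp(tX),\,y\exp(t'X))=|t-t'|\qquad(y\in N,\ X\in V_1,\ |X|=1).
\end{equation}

Haar measure on $N$ is bi-invariant, and the exponential of any subalgebra is a closed, simply connected subgroup \cite{CG}. We also need two properties of a proper subalgebra $\mathfrak h$ of a nilpotent Lie algebra $\mathfrak m$:
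\begin{itemize}
\item[(N1)] the normalizer of $\mathfrak h$ in $\mathfrak m$ is strictly larger than $\mathfrak h$;
\item[(N2)] some nonzero Lie algebra homomorphism $\mathfrak m\to\R$ vanishes on $\mathfrak h$.
\end{itemize}
For (N1), the last term of the lower central series that is not contained in $\mathfrak h$ normalizes $\mathfrak h$. For (N2), a maximal proper subalgebra containing $\mathfrak h$ is an ideal by (N1), and then has codimension one by maximality.

\subsection{Quasisymmetric maps}

Given a homeomorphism $\eta$ of $[0,\infty)$, a homeomorphism $F:N\to N$ is \emph{$\eta$-quasisymmetric} if
\[
 \frac{d(F(p),F(q))}{d(F(p),F(q'))}\le\eta\left(\frac{d(p,q)}{d(p,q')}\right)
\]
whenever $p,q,q'$ are distinct. Its inverse is then quasisymmetric with the function $t\mapsto1/\eta^{-1}(1/t)$. So, with $\kappa$ as in \eqref{kappa}, both $\Phi=F$ and $\Phi=F^{-1}$ satisfy
\begin{equation}\label{weak}
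 d(p,q)\le d(p,q')\quad\Longrightarrow\quad d(\Phi(p),\Phi(q))\le\kappa\, d(\Phi(p),\Phi(q'))
\end{equation}
for all $p,q,q'\in N$, distinct or not.

\subsection{Previous results}

Write $\n_\C=\n\otimes\C$. Non-rigidity enters only through the following criterion.

\begin{Th}[\cite{OW}, Theorem 1]\label{ow}
A Carnot group is non-rigid exactly when there is a nonzero $X\in V_1\otimes\C$ with $\dim_\C[X,\n_\C]\le1$.
\end{Th}

The next theorem is due to Pansu; for (2) see also \cite{MM} and \cite{BKR}.

\begin{Th}[\cite{P}]\label{pansu}
Let $F:N\to N$ be quasisymmetric, where $\dim N\ge2$.
\begin{itemize}
\item[(1)] For almost every $x\in N$ there is a graded automorphism $A_x$ of $N$ such that $d(F(xg),F(x)A_x(g))=o(d(e,g))$ as $g\to e$.
\item[(2)] For each $X\in V_1$ and almost every $x\in N$, the curve $t\mapsto F(x\exp(tX))$ is locally absolutely continuous.
\end{itemize}
\end{Th}

\section{The case of an irreducible first layer}\label{algebra}

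In this section we show that a non-rigid group with irreducible first layer belongs to one of the three exceptional families.

\begin{Prop}\label{classify}
Let $\n$ be the Lie algebra of a non-abelian, non-rigid Carnot group. If $V_1$ is irreducible, then $\n$ is a Heisenberg product algebra or a complex Heisenberg product algebra.
\end{Prop}

\begin{proof}
Put $E=V_1\otimes\C$. The group $\Aut(\n)$ acts complex linearly on $\n_\C$ and commutes with complex conjugation. Let $\Gamma$ be the group generated by $\Aut(\n)$ and conjugation. A $\Gamma$-invariant complex subspace of $E$ is the complexification of an $\Aut(\n)$-invariant subspace of $V_1$, so it is $0$ or $E$. In particular, as $\n$ is not abelian,
\begin{equation}\label{center}
 \{X\in E:[X,E]=0\}=0.
\end{equation}

\emph{Step 1: decomposing $E$.} For a complex line $\ell\subset V_2\otimes\C$, define the complex subspace
\[
 E_\ell=\{X\in E:[X,\n_\C]\subset\ell\}.
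\]
Then $\gamma E_\ell=E_{\gamma\ell}$ for $\gamma\in\Gamma$. Let $X_0$ be given by Theorem \ref{ow}. By \eqref{center}, $[X_0,\n_\C]=[X_0,E]$ is a line in $V_2\otimes\C$. Let $S$ be the $\Gamma$-orbit of this line. The subspace $\sum_{\ell\in S}E_\ell$ is $\Gamma$-invariant and contains $X_0$, so it equals $E$. For distinct $\ell,\ell'\in S$ we have
\[
 [E_\ell,E_{\ell'}]\subset\ell\cap\ell'=0.
\]
Also $[E_\ell,V_2]\subset\ell\cap(V_3\otimes\C)=0$ for each $\ell\in S$, so $V_3=0$.

An element of $E_\ell$ that commutes with $E_\ell$ commutes with all of $E$, and so vanishes by \eqref{center}. This has two consequences. First, $E_\ell\cap\sum_{\ell'\in S\setminus\{\ell\}}E_{\ell'}=0$, so that $E=\bigoplus_{\ell\in S}E_\ell$ and $S$ is finite. Second, the bracket $E_\ell\times E_\ell\to\ell$ is a symplectic form. Thus the subalgebras $\h_\ell=E_\ell\oplus\ell$, $\ell\in S$, are complex Heisenberg algebras. Any two of them commute and intersect trivially. As $\Gamma$ permutes them transitively, they have a common complex dimension $2m+1$.

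\emph{Step 2: returning to $\n$.} Conjugation is central in $\Gamma$, so it fixes every line of $S$ or none. Choose $\ell_1,\dots,\ell_n$, one from each set $\{\ell,\bar\ell\}\subset S$, and put
\[
 \n_j=(\h_{\ell_j}+\h_{\bar\ell_j})\cap\n .
\]
By Step 1, these graded subalgebras commute with one another, $V_1$ is the direct sum of their first layers, and $\Aut(\n)$ permutes them transitively. Define graded isomorphisms of real Lie algebras $f_j:\tilde\h_j\to\n_j$ as follows.
\begin{itemize}
\item \emph{Real case: $\bar\ell_j=\ell_j$ for all $j$.} Here $\n_j$ has complexification $\h_{\ell_j}$, so its bracket is a real symplectic form and $\n_j\cong\h^m_\R$. Take $\tilde\h_j=\n_j$ and $f_j=\mathrm{id}$.
\item \emph{Complex case: $\bar\ell_j\ne\ell_j$ for all $j$.} Take $\tilde\h_j=\h_{\ell_j}\cong\h^m_\C$ and $f_j(X)=X+\bar X$. This map is a homomorphism because $\h_{\ell_j}$ and $\h_{\bar\ell_j}$ commute, and a bijection because they intersect trivially.
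\end{itemize}
The sum of the $f_j$ is a graded homomorphism $P:\tilde\n=\bigoplus_j\tilde\h_j\to\n$ that is bijective on first layers. Hence $P$ is onto, $V=\ker P$ lies in $\tilde V_2$, and $\n\cong\tilde\n/V$.

It remains to check the conditions in the Introduction. Injectivity of $f_j$ gives (a). For $A\in\Aut(\n)$ define $\tilde A:\tilde\n\to\tilde\n$ by $\tilde A|_{\tilde\h_j}=f_k^{-1}Af_j$, where $A\n_j=\n_k$. This is an action of $\Aut(\n)$ with $P\tilde A=AP$, so the group $G_2$ of all restrictions $\tilde A|_{\tilde V_2}$ satisfies (b). In the real case the lines $P(\tilde L_j)=\ell_j\cap V_2$ are distinct, which is (c). In the complex case $A\ell_j$ is $\ell_k$ or $\bar\ell_k$. Accordingly $\tilde A$ is given on $\tilde\h_j$ by $X\mapsto AX$ or by $X\mapsto\overline{AX}$, which gives (d).
\end{proof}

\section{Rigidity of quasisymmetric maps}\label{rigidity}

In this section we show that a Carnot group with reducible first layer is quasisymmetrically rigid, and thereby finish the proof of Theorem \ref{main}.

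Fix an $\Aut(\n)$-invariant subspace $0\ne W\subsetneq V_1$. Let $\mathfrak h$ be the subalgebra it generates and let $H=\exp\mathfrak h$. The subgroup $H$ is closed and dilation invariant, and $H\ne N$ since $\mathfrak h\cap V_1=W$. By a \emph{coset} we mean a left coset of $H$. Let $F:N\to N$ be $\eta$-quasisymmetric.

\subsection{Cosets}

The first lemma is a case of \cite[Proposition 3.4]{X3}. We include a proof.

\begin{Le}\label{cosets}
$F(xH)=F(x)H$ for every $x\in N$.
\end{Le}

\begin{proof}
The projection $\pi:N\to N/H$ is smooth, hence locally Lipschitz from $d$ to any Riemannian metric on $N/H$. Fix $X\in W$. By Theorem \ref{pansu} and Fubini's theorem, for almost every $x$ the curve $c(t)=F(x\exp(tX))$ is locally absolutely continuous, and for almost every $t$ it satisfies
\[
 d\big(c(t+\tau),\,c(t)\exp(\tau Y_t)\big)=o(|\tau|)\qquad(\tau\to0),
\]
where $Y_t$ is the image of $X$ under a graded automorphism. Since $Y_t\in W$, the curve $\pi\circ c$ has derivative zero almost everywhere, and so is constant. By continuity it is constant for every $x$.

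Thus the closed subgroup $\{g\in N:\pi F(xg)=\pi F(x)\text{ for all }x\}$ has $W$ in its Lie algebra, and so contains $H$. This says $F(xH)\subset F(x)H$. The same inclusion for $F^{-1}$ gives equality.
\end{proof}

The second lemma does not involve $F$. Part (1) is the construction of parallel cosets in \cite{LX}. Part (2) is a form of the familiar fact that an orbit of a unipotent flow on $N/H$ is either a point or escapes to infinity.

\begin{Le}\label{distance}
\begin{itemize}
\item[(1)] Given $x\in N$ and $r>0$, there is a coset $U$ such that $d(p,U)=r$ for every $p\in xH$.
\item[(2)] Given a coset $U$, a point $y\in N$ and $X\in\n$, we have $d(y\exp(tX),U)\ge d(y,U)$ for all large $t$.
\end{itemize}
\end{Le}

\begin{proof}
(1) By (N1), some $g\notin H$ normalizes $H$. Replacing $g$ by a dilate, we may assume $d(e,gH)=r$. Take $U=xgH$. For $h\in H$,
\[
 d(xh,U)=d(e,h^{-1}gH)=d(e,gH)=r.
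\]

(2) After a left translation, $U=H$. With $Z=\operatorname{Ad}_yX$ we have $y\exp(tX)=\exp(tZ)y$, so
\[
 d(y\exp(tX),H)=d(y,\exp(-tZ)H).
\]
If $Z\in\mathfrak h$, this is constant in $t$. Otherwise let $\mathfrak m$ be the subalgebra generated by $\mathfrak h$ and $Z$, and let $M=\exp\mathfrak m$. The homomorphism in (N2) cannot vanish on $Z$. A multiple of it therefore integrates to a continuous homomorphism $\chi:M\to\R$ that equals $t$ on $\exp(-tZ)H$. As $M$ is closed, $\chi$ is bounded on bounded subsets of $M$. Hence $d(y,\exp(-tZ)H)\to\infty$.
\end{proof}

\subsection{The Lipschitz estimate}

Define
\[
 \lambda(F)=\liminf_{w\to\infty}\frac{d(F(x),F(w))}{d(x,w)}\in[0,\infty],
\]
where $w\to\infty$ means that $w$ leaves every compact set. The numerator and denominator both tend to infinity, and a change of $x$ alters each by a bounded amount. So $\lambda(F)$ does not depend on $x$.

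\begin{Prop}\label{key}
For all distinct $x,x'\in N$,
\[
 d(F(x),F(x'))\le\kappa^3\lambda(F)\,d(x,x').
\]
\end{Prop}

\begin{proof}
Put $r=d(x,x')$ and take $U$ from Lemma \ref{distance}(1). Put $y=F(x)$ and $s=d(y,F(U))>0$. Every $q\in U$ satisfies $d(x,x')\le d(x,q)$, so \eqref{weak} gives
\begin{equation}\label{first}
 d(F(x),F(x'))\le\kappa s.
\end{equation}

Choose a unit vector $X\in W$, and for integers $k\ge0$ set
\[
 y_k=y\exp(ksX),\qquad x_k=F^{-1}(y_k).
\]
By Lemma \ref{cosets}, $x_k\in xH$, so there is $q_k\in U$ with $d(x_k,q_k)=r$. By the same lemma $F(U)$ is a coset. Hence \eqref{line} and Lemma \ref{distance}(2) show that, for all large $k$,
\[
 d(y_k,y_{k+1})=s\le d(y_k,F(U))\le d(y_k,F(q_k)).
\]
Applying \eqref{weak} to $F^{-1}$, we get $d(x_k,x_{k+1})\le\kappa r$ for all large $k$. So there is a constant $B$ such that
\[
 d(x,x_k)\le\kappa rk+B\qquad\text{for all }k\ge0.
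\]

Now let $w\in N$ and $k=\lceil d(y,F(w))/s\rceil$. Then $d(y,F(w))\le ks=d(y,y_k)$, and \eqref{weak} for $F^{-1}$ gives
\[
 d(x,w)\le\kappa\,d(x,x_k)\le\frac{\kappa^2r}{s}\,d(F(x),F(w))+\kappa^2r+\kappa B.
\]
Dividing by $d(x,w)$ and letting $w\to\infty$, we obtain $s\le\kappa^2\lambda(F)\,r$. Together with \eqref{first}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ be non-rigid and outside the three families, and let $F:N\to N$ be $\eta$-quasisymmetric. By Proposition \ref{classify} the first layer is reducible. So Proposition \ref{key} applies to $F$. It also applies to $F^{-1}$ with the same $\kappa$, because $\kappa$ enters only through \eqref{weak}. In particular $\lambda(F)>0$ and $\lambda(F^{-1})>0$. Moreover
\[
 \lambda(F^{-1})=\liminf_{w\to\infty}\frac{d(x,w)}{d(F(x),F(w))}\le\frac1{\lambda(F)},
\]
so $C=\lambda(F)$ is finite. By Proposition \ref{key}, $F$ is $\kappa^3C$-Lipschitz and $F^{-1}$ is $(\kappa^3/C)$-Lipschitz. That is, $F$ is a $(\kappa^3,C)$-quasi-similarity.
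\end{proof}

\begin{thebibliography}{KMX}

\bibitem[BKR]{BKR} Z. M. Balogh, P. Koskela and S. Rogovin, \emph{Absolute continuity of quasiconformal mappings on curves}, Geom. Funct. Anal. 17 (2007), 645--664.

\bibitem[CG]{CG} L. Corwin and F. P. Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem[KMX]{KMX} B. Kleiner, S. M\"uller and X. Xie, \emph{Sobolev mappings between nonrigid Carnot groups}, arXiv:2112.01866.

\bibitem[LX]{LX} E. Le Donne and X. Xie, \emph{Rigidity of fiber-preserving quasisymmetric maps}, Rev. Mat. Iberoam. 32 (2016), 1407--1422; arXiv:1501.02391.

\bibitem[MM]{MM} G. A. Margulis and G. D. Mostow, \emph{The differential of a quasi-conformal mapping of a Carnot--Carath\'eodory space}, Geom. Funct. Anal. 5 (1995), 402--433.

\bibitem[OW]{OW} A. Ottazzi and B. Warhurst, \emph{Contact and 1-quasiconformal maps on Carnot groups}, J. Lie Theory 21 (2011), 787--811.

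\bibitem[P]{P} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. (2) 129 (1989), 1--60.

\bibitem[PW]{PW} P. Pankka and J.-M. Wu, \emph{Geometry and quasisymmetric parametrization of Semmes spaces}, Rev. Mat. Iberoam. 30 (2014), 893--960.

\bibitem[X1]{X1} X. Xie, \emph{Quasiconformal maps on non-rigid Carnot groups}, arXiv:1308.3031.

\bibitem[X2]{X2} X. Xie, \emph{Rigidity of quasiconformal maps on Carnot groups}, Math. Proc. Cambridge Philos. Soc. 162 (2017), 131--150; arXiv:1308.3028.

\bibitem[X3]{X3} X. Xie, \emph{Quasisymmetric homeomorphisms on reducible Carnot groups}, Pacific J. Math. 265 (2013), 113--122.

\bibitem[X4]{X4} X. Xie, \emph{1-Quasiconformal maps on Carnot groups with reducible first layer}, arXiv:1312.7487.

\end{thebibliography}

\end{document}
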